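\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Finite-volume localization at a single scale]
{On finite-volume localization for multi-frequency quasi-periodic operators: a single-scale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goldstein, Schlag and Voda on finite-volume localization and separation of eigenvalues for analytic multi-frequency Schr\"odinger operators with positive Lyapunov exponent. Double resonances are removed at a single scale, by eliminating first the energy, then the phase, and last the frequency. Apart from the standard large deviation estimates, the main tool is quantifier elimination. The argument also shows that for almost every frequency and phase the eigenfunctions on $[1,N]$ are localized on intervals of length polylogarithmic in $N$.
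\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bourgain and Goldstein \cite{BG00} showed that a positive Lyapunov exponent forces Anderson localization for Schr\"odinger operators on $\Z$ with analytic quasi-periodic potentials, for almost every frequency; see \cite{Bou05} for any number of frequencies. Their theorem concerns the whole lattice. For questions about the shape of the spectrum one also wants to know that all the eigenfunctions on a finite interval are localized, and that their eigenvalues are well separated. For one frequency this was proved by Goldstein and Schlag \cite{GS08,GS11}.

Goldstein, Schlag and Voda \cite{GSV16} settled the case of several frequencies, on the way to their work \cite{GSV19} on the interval spectrum conjectured by Chulaevsky and Sinai \cite{CS89}. Their scheme was later adapted to CMV matrices \cite{ZP25}. Recent methods that keep the frequency fixed apply in other settings, such as one frequency \cite{HSY26} or the perturbative regime \cite{CSZ26}.

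In this paper we give a simpler proof of the localization and separation theorems of \cite{GSV16}. Let $V$ be a real-valued analytic function on $\T^d$, $\T=\R/\Z$, and let
\[
 [H(x,\omega)\psi](n)=-\psi(n+1)-\psi(n-1)+V(x+n\omega)\psi(n).
\]
Fix $a>0$ and $b>d$. The Diophantine class $\T^d(a,b)$ consists of the $\omega$ with
\begin{equation}\label{eq:DC}
 \dist(k\cdot\omega,\Z)\ge a|k|^{-b},\qquad k\in\Z^d\setminus\{0\}.
\end{equation}
We write $H_\Lambda(x,\omega)$ for the Dirichlet restriction to an interval $\Lambda\subset\Z$, put $H_N=H_{[1,N]}$, and denote the Lyapunov exponent by $L(\omega,E)$. The eigenvalues of $H_N(x,\omega)$ are simple. We call them $E_j^{(N)}(x,\omega)$, and we let $\psi_j^{(N)}(x,\omega;\cdot)$ be corresponding real unit eigenvectors.

\smallskip

The obstacle to localization is a \emph{double resonance}: the large deviation estimate at a scale $\ell$ fails, at one and the same energy, for both $x$ and $x+t\omega$, where $T\le t\le N$. The steep planes method of \cite{BG00,Bou05} prevents this by removing a set of frequencies of measure $\ell^C/T$, but the set depends on $x$. Fubini's theorem then gives a set of bad phases whose measure is only a negative power of $T$. This is too large to be summed over the $N$ places where an eigenfunction might sit. In \cite{GSV16} the bound is improved by Weierstrass preparation, resultants and Cartan's estimate. These require polynomials of low degree, which in turn require Bourgain's theorem on multiple resonances \cite{Bou07} and three successive scales.

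We treat the shift $t\omega$ as a free variable $u$. For given $(u,\omega)$ the doubly resonant phases form a semialgebraic set. Such a set either contains a small cube or has very small measure. The pairs $(u,\omega)$ for which it contains a cube form a thin semialgebraic set $U$, and \emph{the phase does not occur in $U$}. One application of steep planes to $U$ therefore removes a single set of frequencies. For all the remaining frequencies and all $t$, the bad phases have measure at most $\exp(-\ell^c)$, which can be summed.

This elimination of the phase is the step that we believe to be new. The elimination of the energy that precedes it is a form of the one-parameter case of \cite[Lem.~1.18]{Bou07}. The steep planes lemma is due to Bourgain and Goldstein; see \cite[Lem.~9.9]{Bou05}. Its usual proof relies on the Yomdin--Gromov parametrization with polynomial bounds \cite{BN19}, and we give a direct proof of the version we need. The passage from the absence of double resonances to localization is standard. The principle that eigenfunctions living on a common interval have separated eigenvalues goes back to Fr\"ohlich, Spencer and Wittwer \cite[Lem.~4.1]{FSW90}, and is used in that form in \cite{HSY26}. We implement it with the classical Wronskian identity.

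\smallskip

The main results are as follows.

\begin{thmmain}\label{thm:A}
Let $\varepsilon\in(0,1/5)$, $\gamma>0$ and $N\ge N_0(V,a,b,\gamma,\varepsilon)$. There is a set $\Omega_N$, and for each $\omega\in\T^d(a,b)\setminus\Omega_N$ a set $\cB_{N,\omega}$, with
\[
 \mes\Omega_N<\exp(-(\log N)^{\varepsilon}),\qquad
 \mes\cB_{N,\omega}<\exp(-\exp((\log N)^{\varepsilon})),
\]
that have the following property. If $x\in\T^d\setminus\cB_{N,\omega}$ and $L(\omega,E_j^{(N)}(x,\omega))>\gamma$, then there is an interval $I\subset[1,N]$ with $|I|<\exp((\log N)^{5\varepsilon})$ such that
\begin{equation}\label{eq:loc}
 |\psi_j^{(N)}(x,\omega;m)|\le\exp\Big(-\frac\gamma2\dist(m,I)\Big),\qquad m\in[1,N].
\end{equation}
\end{thmmain}

\begin{thmmain}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, and with the same interval $I$,
\begin{equation}\label{eq:sep}
 |E_k^{(N)}(x,\omega)-E_j^{(N)}(x,\omega)|>\exp(-C(V)|I|),\qquad k\ne j.
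\end{equation}
\end{thmmain}

These statements contain Theorems A and B of \cite{GSV16}. There the measure bounds have $\varepsilon\sigma$ in place of $\varepsilon$, for some $\sigma\in(0,1)$, and the decay has rate $\gamma/4$ and starts at a distance from $I$. The applications to the infinite-volume operator in \cite[Thms.~C--E]{GSV16} are not reproved here.

Both theorems come from one choice of parameters in the next result.

\begin{theorem}\label{thm:main}
There are $c=c(a,b,d)\in(0,1)$ and an integer $C_0=C_0(d)$ with the following property. Let $\gamma>0$, and let $\ell,T$ be integers with $\ell_0(V,a,b,\gamma)\le\ell\le T\le\exp(\ell^c)$. There is a set $\Omega$, and for each $\omega\in\T^d(a,b)\setminus\Omega$ a set $\cB_\omega$, with
\[
 \mes\Omega\le\ell^{C_0}/T,\qquad \mes\cB_\omega<\exp(-\ell^c),
\]
such that if $x\notin\cB_\omega$, $T\le N\le\exp(\ell^c)$ and $L(\omega,E_j^{(N)}(x,\omega))>\gamma$, then \eqref{eq:loc} and \eqref{eq:sep} hold for an interval $I\subset[1,N]$ with $|I|<4T$.
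\end{theorem}

Another choice of parameters gives much shorter intervals.

\begin{cor}\label{cor:polylog}
Let $\gamma>0$. For a.e.\ $\omega\in\T^d(a,b)$, a.e.\ $x\in\T^d$ and all $N\ge N_0(V,a,b,\gamma,\omega,x)$, every eigenvalue with $L(\omega,E_j^{(N)}(x,\omega))>\gamma$ satisfies \eqref{eq:loc} and \eqref{eq:sep} with an interval of length $|I|\le(\log N)^{C(a,b,d)}$.
\end{cor}

\section{Basic Tools}\label{sec:tools}

We identify $\T^d$ with $[0,1)^d$ and write $\{z\}$ for the representative of $z\in\R^d$. On $\R^n$ we use the sup norm $|\cdot|$, and a \emph{cube of radius $r$} is a closed ball for this norm. Fix $\gamma>0$ and put
\[
 K=\sup_{\T^d}|V|+2,\qquad \kappa=\gamma/100.
\]
All Dirichlet eigenvalues lie in $[-K,K]$. We call $(\omega,E)$ \emph{admissible} if $\omega\in\T^d(a,b)$, $E\in[-K,K]$ and $L=L(\omega,E)>\gamma$. Throughout, $\ell_0$ is a sufficiently large constant depending on $V,a,b,\gamma,d$.

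\subsection{Large Deviations and Upper Estimates}

Let $f_\Lambda(x,\omega,E)=\det(H_\Lambda(x,\omega)-E)$, with $f_\emptyset=1$ and $f_n=f_{[1,n]}$. Then $f_{[m+1,m+n]}(x,\omega,E)=f_n(x+m\omega,\omega,E)$, and $f_n$ is the upper left entry of
\[
 M_n(x,\omega,E)=\prod_{j=n}^{1}\begin{bmatrix}V(x+j\omega)-E&-1\\1&0\end{bmatrix}.
\]
Put $L_n=\frac1n\int_{\T^d}\log\|M_n\|\,dx$, so that $L=\lim L_n=\inf L_n$. For $|E|\le K$ each factor has norm at most $2K-1$. In particular $e^\gamma<2K$ as soon as an admissible pair exists.

The only facts about quasi-periodic operators that we take without proof are the following two results of Goldstein and Schlag. They are also inputs of \cite{GSV16}, and we state them in the uniform form recorded there.

\begin{theorem}[{\cite[Lem.~10.1]{GS01}, \cite[Prop.~2.11]{GS08}}]\label{thm:LDT}
There are $\sigma,\tau\in(0,1)$, depending on $a,b,d$, and $C_1,n_0$, depending on $V,a,b,\gamma,d$, such that for all admissible $(\omega,E)$ and all $n\ge n_0$,
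\begin{gather}
 0\le L_n-L\le C_1(\log n)^{1/\sigma}/n,\label{eq:rate}\\
 \mes\{x\in\T^d:|\log|f_n(x,\omega,E)|-nL_n|>n^{1-\tau}\}<\exp(-n^\sigma).\label{eq:LDT}
\end{gather}
\end{theorem}

We need only a weak and well-known consequence.

\begin{cor}\label{cor:weak}
If $(\omega,E)$ is admissible and $\ell\ge\ell_0$, then
\begin{gather}
 \mes\{x:|f_\ell(x,\omega,E)|<e^{(L-\kappa)\ell}\}<\exp(-\ell^\sigma),\label{eq:lower}\\
 |f_\Lambda(x,\omega,E)|\le e^{L|\Lambda|+\kappa\ell}\quad\text{for all $x$ and all $|\Lambda|\le\ell$}.\label{eq:upper}
\end{gather}
\end{cor}

\begin{proof}
The first bound follows from \eqref{eq:LDT} and $L_\ell\ge L$. For the second, use \eqref{eq:rate} to fix $k$ such that $L_k\le L+\kappa/4$ for all admissible pairs, and put $v=k^{-1}\log\|M_k\|\ge0$. Cut $M_n$ into blocks of length $k$ and average over the $k$ possible offsets. This gives
\[
 \log\|M_n(x)\|\le\sum_{j=0}^{n-1}v(x+j\omega)+2k\log(2K).
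\]
The functions $v$ are uniformly Lipschitz in $x$, so they are within $\kappa/4$ of their Fej\'er means of a fixed order. Summing the resulting geometric series with \eqref{eq:DC}, we get $\log\|M_n\|\le n(L+\kappa/2)+C(V,a,b,\gamma)$. This implies \eqref{eq:upper}.
\end{proof}

\subsection{Poisson's Formula}

Let $\Lambda=[p,q]\subset[1,N]$ with $f_\Lambda\ne0$, and let $\cG_\Lambda=(H_\Lambda-E)^{-1}$. By Cramer's rule,
\begin{equation}\label{eq:Cramer}
 |\cG_\Lambda(i,j)|=|\cG_\Lambda(j,i)|=\frac{|f_{[p,i-1]}|\,|f_{[j+1,q]}|}{|f_\Lambda|},\qquad p\le i\le j\le q.
\end{equation}
We extend functions on $[1,N]$ by zero. If $h=(H_N-E)\phi$, then for $m\in\Lambda$
\begin{equation}\label{eq:Poisson}
 \phi(m)=\cG_\Lambda(m,p)\phi(p-1)+\cG_\Lambda(m,q)\phi(q+1)+\sum_{j\in\Lambda}\cG_\Lambda(m,j)h(j).
\end{equation}

\subsection{Semialgebraic Sets}

Let $B\ge2$. A subset of $\R^n$ has \emph{complexity at most $B$} if it is a Boolean combination of sign conditions on at most $B$ real polynomials of degree at most $B$. The size of the coefficients plays no role. An exponent $C$, as in $B^C$ or $\ell^C$, depends only on the dimensions involved and may change from line to line. We use three standard facts.

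\begin{itemize}
\item[(S1)] A set of complexity at most $B$ meets each line in at most $2B^2+1$ intervals or points. (Count the roots of the polynomials on the line.)
\item[(S2)] \emph{Quantifier elimination} \cite[Thm.~14.16]{BPR06}. A set defined from a bounded number of sets of complexity at most $B$, by Boolean operations and a bounded number of quantifiers over real variables, has complexity at most $B^C$.
\item[(S3)] A function on $D\subset\R^n$ with semialgebraic graph is $C^1$ on an open subset of $\R^n$ that is contained in $D$ and has full measure in $D$ \cite[Ch.~7, (3.2)]{vdD98}.
\end{itemize}

The following is a variant of the familiar bound on the volume of a neighborhood of a variety; compare \cite{Won93}.

\begin{lemma}\label{lem:cube}
Let $A\subset[0,1]^n$ have complexity at most $B$, and let $r>0$. Outside a set of measure at most $B^Cr$, every point of $A$ is the center of a cube of radius $r$ contained in $A$. In particular, if $A$ contains no cube of radius $r$, then $\mes A\le B^Cr$.
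\end{lemma}

\begin{proof}
Put $A_0=A$ and $A_i=\{z:z+se_i\in A_{i-1}\text{ for all }|s|\le r\}$ for $1\le i\le n$. Then $A_n$ is the set of centers in question. By (S2) and (S1), each line parallel to $e_i$ meets $A_{i-1}$ in at most $B^C$ intervals. Each of them loses length at most $2r$ in passing to $A_i$. Hence $\mes(A_{i-1}\setminus A_i)\le B^Cr$ by Fubini's theorem.
\end{proof}

\section{Localization and Separation in the Absence of Double Resonances}\label{sec:loc}

In this section $x$ is fixed, $(\omega,E)$ is admissible, and $\ell_0\le\ell\le N$.

\begin{defi}
An interval $\Lambda$ of length $\ell$ is \emph{resonant} for $(x,\omega,E)$ if
\[
 |f_\Lambda(x,\omega,E)|<e^{(L-5\kappa)\ell}.
\]
\end{defi}

For $m\in[1,N]$ let $\Lambda_m=[p,p+\ell-1]$, where $p$ is the point of $[1,N-\ell+1]$ nearest to $m-\lfloor\ell/2\rfloor$. Then $m\in\Lambda_m\subset[1,N]$. Each of the two neighbors $p-1$, $p+\ell$ of $\Lambda_m$ either lies outside $[1,N]$ or is at distance at least $\ell/2$ from $m$.

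\begin{lemma}\label{lem:max}
If $\Lambda_m$ is not resonant, then every $\phi:[1,N]\to\R$ satisfies
\begin{equation}\label{eq:max}
 |\phi(m)|\le\frac12\max_{1\le n\le N}e^{-\gamma|m-n|/2}|\phi(n)|+(2K)^\ell\|(H_N-E)\phi\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Cramer} and \eqref{eq:upper},
\[
 |\cG_{\Lambda_m}(i,j)|\le\exp(-\gamma(|i-j|+1)+7\kappa\ell).
\]
Insert this in \eqref{eq:Poisson}. A neighbor $n$ of $\Lambda_m$ outside $[1,N]$ contributes nothing. A neighbor inside $[1,N]$ has $\gamma|m-n|/2\ge25\kappa\ell$, so it contributes at most $\frac14e^{-\gamma|m-n|/2}|\phi(n)|$. The sum over $j$ is at most $\ell e^{7\kappa\ell}\|h\|_\infty$, and $\ell e^{7\kappa\ell}\le e^{\gamma\ell}\le(2K)^\ell$.
\end{proof}

\begin{prop}\label{prop:loc}
Let $\ell_0\le\ell\le T\le N\le e^\ell$, and let $E=E_j^{(N)}(x,\omega)$ with $(\omega,E)$ admissible. Assume that the left endpoints of any two resonant intervals in $[1,N]$ differ by less than $T$. Then \eqref{eq:loc} and \eqref{eq:sep} hold for an interval $I\subset[1,N]$ with $|I|<4T$, and with $C(V)=2+\log(2K)$.
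\end{prop}

\begin{proof}
Let $\psi=\psi_j^{(N)}$, and let $m_0$ maximize $|\psi|$. The interval $\Lambda_{m_0}$ is resonant, since otherwise \eqref{eq:max} gives $|\psi(m_0)|\le\frac12|\psi(m_0)|$. Put
\[
 I=\{m\in[1,N]:|m-m_0|<T+\ell\},
\]
so that $T\le|I|<4T$. By the hypothesis, \eqref{eq:max} holds at every $m\in[1,N]\setminus I$.

\emph{Localization.} Let $F(m)=e^{\gamma\dist(m,I)/2}|\psi(m)|$. By \eqref{eq:max} and the triangle inequality, $F\le\frac12\max F$ off $I$. So $F$ attains its maximum on $I$, where $F\le1$. This is \eqref{eq:loc}.

\emph{Separation.} Let $E',\psi'$ be another eigenpair, and put
\[
 \delta=|E-E'|,\qquad \phi=\psi(m_0)\psi'-\psi'(m_0)\psi.
\]
Then $\|(H_N-E)\phi\|_\infty\le\delta$. By orthogonality $\|\phi\|_2\ge|\psi(m_0)|\ge N^{-1/2}$, so $\|\phi\|_\infty\ge1/N$. The Wronskian $W(n)=\psi(n)\psi'(n+1)-\psi'(n)\psi(n+1)$ satisfies
\[
 W(0)=0,\qquad W(n)-W(n-1)=(E-E')\psi(n)\psi'(n).
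\]
Hence $|W|\le\delta$ by the Cauchy--Schwarz inequality. Thus $\phi(m_0)=0$ and $|\phi(m_0+1)|=|W(m_0)|\le\delta$. The difference equation gives
\[
 |\phi(n\pm1)|\le(2K-2)|\phi(n)|+|\phi(n\mp1)|+\delta,\qquad n\in[1,N],
\]
so by induction $|\phi(n)|\le(2K)^{|n-m_0|}\delta$. In particular $|\phi|\le(2K)^{|I|}\delta$ on $I$. Off $I$, \eqref{eq:max} gives $|\phi|\le\frac12\|\phi\|_\infty+(2K)^\ell\delta$. Since $\ell\le|I|$, we conclude that
\[
 1/N\le\|\phi\|_\infty\le2(2K)^{|I|}\delta.
\]
As $2N<e^{2|I|}$, this is \eqref{eq:sep}.
\end{proof}

\section{Elimination of Double Resonances at a Single Scale}\label{sec:elim}

This section involves no operators. We first prove the steep planes lemma, and then use it for the elimination in Proposition~\ref{prop:elim}.

\subsection{Steep Planes}

In place of the Yomdin--Gromov parametrization we use one Lipschitz section over one cube. The idea is related to Yomdin's treatment of near-critical values \cite{Yom83}.

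\begin{lemma}\label{lem:select}
Let $A\subset[0,1]^n\times[0,1]^d$ have complexity at most $B$, let $D$ be its projection to the second factor, and let $\lambda>0$. Then either $\mes D\le B^C/\lambda$, or there are a cube $Q\subset D$ of radius $1/\lambda$ and a $\lambda$-Lipschitz map $g:Q\to[0,1]^n$ with $(g(\omega),\omega)\in A$ for all $\omega\in Q$.
\end{lemma}

\begin{proof}
For $\omega\in D$ choose $g(\omega)$ in the fiber of $A$ over $\omega$, one coordinate at a time. Each time take the midpoint of the leftmost component of the set of values still possible. By (S2) the graph of $g$ has complexity at most $B^C$. By (S3), $g$ is $C^1$ on an open set $D'$ of full measure in $D$.

Restrict a coordinate $g_j$ to a line parallel to $e_i$. A point of $D'$ where $\partial_ig_j\ne0$ is isolated in its level set. By (S1), each level set contains at most $B^C$ such points. Since $g_j$ takes values in $[0,1]$, the change of variables formula on the line and Fubini's theorem give
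\[
 \int_{D'}|\partial_ig_j|\,d\omega\le B^C.
\]
Let $G$ be the set of points that have a neighborhood on which $g$ is defined and $\lambda$-Lipschitz. It contains every point of $D'$ where all $|\partial_ig_j|<\lambda/d$. So $\mes(D\setminus G)\le B^C/\lambda$ by Chebyshev's inequality. By (S2), $G$ has complexity at most $B^C$. Lemma~\ref{lem:cube} shows that either $\mes G\le B^C/\lambda$, or $G$ contains a cube $Q$ of radius $1/\lambda$. In the second case $g$ is $\lambda$-Lipschitz on $Q$, because $Q$ is convex.
\end{proof}

\begin{lemma}\label{lem:steep}
Let $U\subset[0,1]^d\times[0,1]^d$ have complexity at most $B$, and let $r>0$. Assume that $U(\omega)=\{u:(u,\omega)\in U\}$ has measure at most $r^d$ for every $\omega$. Then for integers $4\le T\le N$ the set
\[
 \Omega=\{\omega:(\{t\omega\},\omega)\in U\text{ for some integer }t\in[T,N]\}
\]
has measure at most $B^C(T^{-1}+N^{d+1}r)$.
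\end{lemma}

\begin{proof}
We may assume $Nr\le1$. The set $\Omega$ is covered by the sets
\[
 D_{t,p}=\{\omega:(t\omega-p,\omega)\in U\},\qquad T\le t\le N,\quad p\in\{0,\dots,N\}^d,
\]
each of complexity at most $B$. By Lemma~\ref{lem:cube}, outside a set of measure at most $B^CN^{d+1}r$, every $\omega\in\Omega$ is the center of a cube of radius $r$ contained in some $D_{t,p}$. For such an $\omega$, the triple $(t\omega-p,t/N,\omega)$ belongs to
\[
 A=\{(u,s,\omega):T/N\le s\le1,\ (u+Nsh,\omega+h)\in U\text{ for all }|h|\le r\}.
\]
Here $s$ is a real variable, so $A$ has complexity at most $B^C$, whatever the size of $N$. It remains to show that the projection of $A$ to the $\omega$ variable has measure at most $B^C/T$.

Apply Lemma~\ref{lem:select} with $\lambda=T/4$, and suppose that its second alternative holds. Since $r\le1/\lambda$, we get a cube $Q$ of radius $r$, with center $\omega_0$, and a $(T/4)$-Lipschitz map $\omega\mapsto(u(\omega),s(\omega))$ on $Q$ with $(u(\omega),s(\omega),\omega)\in A$. Taking $h=\omega_0-\omega$ in the definition of $A$, we see that
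\[
 \Phi(\omega)=u(\omega)+Ns(\omega)(\omega_0-\omega)
\]
maps $Q$ into $U(\omega_0)$. For $\omega,\omega'\in Q$,
\begin{align*}
 |\Phi(\omega)-\Phi(\omega')|
 &\ge Ns(\omega)|\omega-\omega'|-|u(\omega)-u(\omega')|-Nr|s(\omega)-s(\omega')|\\
 &\ge(T-T/4-T/4)|\omega-\omega'|\ge|\omega-\omega'|.
\end{align*}
So $\Phi^{-1}$ is $1$-Lipschitz in the sup norm, and it does not increase measure. This gives $(2r)^d=\mes Q\le\mes\Phi(Q)\le r^d$, a contradiction.
\end{proof}

\subsection{Elimination of the Energy, the Phase and the Frequency}

\begin{prop}\label{prop:elim}
Let $\cR\subset[0,1)^d\times[0,1)^d\times\R$ have complexity at most $B$, and let $r>0$. Assume that
\begin{enumerate}
\item[(i)] $J(x,\omega)=\{E:(x,\omega,E)\in\cR\}$ is compact for every $(x,\omega)$;
\item[(ii)] $\mes\{x:(x,\omega,E)\in\cR\}\le r^{2d}$ for every $(\omega,E)$.
\end{enumerate}
Then for integers $4\le T\le N$ there is a set $\Omega$, and for each $\omega\notin\Omega$ a set $\cB_\omega$, with
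\[
 \mes\Omega\le B^C(T^{-1}+N^{d+1}r),\qquad \mes\cB_\omega\le B^CN^2r,
\]
such that the following holds for all $x\notin\cB_\omega$ and all $E\in\R$. Any two integers $m\in[0,N]$ with $(\{x+m\omega\},\omega,E)\in\cR$ differ by less than $T$.
\end{prop}

\begin{proof}
\emph{The energy.} Let
\[
 S=\{(x,u,\omega)\in[0,1)^{3d}:J(x,\omega)\cap J(\{x+u\},\omega)\ne\emptyset\}.
\]
There are only $2^d$ possibilities for $x+u-\{x+u\}$, so $S$ has complexity at most $B^C$ by (S2).

Fix $\omega$. Each $J(x,\omega)$ is a union of at most $B^C$ compact intervals, possibly points. If two compact intervals meet, then the larger of their left endpoints lies in both. So if $J(x,\omega)$ meets $J(y,\omega)$, then $J(y,\omega)$ contains one of the left endpoints of $J(x,\omega)$, or the same holds with $x$ and $y$ exchanged. For fixed $x$, (ii) shows that the first case occurs for a set of $y$ of measure at most $B^Cr^{2d}$. The second case is symmetric. Substituting $y=\{x+u\}$, we obtain
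\begin{equation}\label{eq:S}
 \mes\{(x,u):(x,u,\omega)\in S\}\le B^Cr^{2d}\qquad\text{for every }\omega.
\end{equation}

\emph{The phase.} Write $S(u,\omega)=\{x:(x,u,\omega)\in S\}$, and let
\[
 U=\{(u,\omega):S(u,\omega)\text{ contains a cube of radius }r\}.
\]
By (S2), $U$ has complexity at most $B^C$. By \eqref{eq:S} and Fubini's theorem, $(2r)^d\mes U(\omega)\le B^Cr^{2d}$, and so $\mes U(\omega)\le(B^Cr)^d$ for every $\omega$. On the other hand, Lemma~\ref{lem:cube} gives
\begin{equation}\label{eq:offU}
 \mes S(u,\omega)\le B^Cr\qquad\text{if }(u,\omega)\notin U.
\end{equation}

\emph{The frequency.} Let $\Omega$ be the set given by Lemma~\ref{lem:steep} for $U$, with $B^Cr$ in place of $r$. It has the required measure. For $\omega\notin\Omega$ put
\[
 \cB_\omega=\bigcup_{0\le m<N}\ \bigcup_{T\le t\le N}\{x:\{x+m\omega\}\in S(\{t\omega\},\omega)\}.
\]
None of the points $(\{t\omega\},\omega)$ lies in $U$, so $\mes\cB_\omega\le B^CN^2r$ by \eqref{eq:offU}. Finally, let $0\le m<m+t\le N$ with $t\ge T$. If some $E$ belongs to both $J(\{x+m\omega\},\omega)$ and $J(\{x+(m+t)\omega\},\omega)$, then $x\in\cB_\omega$ by the definition of $S$.
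\end{proof}

\section{Finite Scale Localization: Proofs of Theorems A, B}\label{sec:proofs}

It remains to place the resonances inside a set to which Proposition~\ref{prop:elim} applies. Admissibility is not a semialgebraic condition, so we replace it by one of its consequences: the determinant is nearly maximal somewhere in every small cube.

\begin{lemma}\label{lem:model}
Let $\ell\ge\ell_0$ and $\rho=\exp(-\ell^\sigma/d)$. There is a set $\cR\subset[0,1)^d\times[0,1)^d\times[-K,K]$ of complexity at most $\ell^C$ such that
\begin{enumerate}
\item[(i)] $\{E:(x,\omega,E)\in\cR\}$ is compact for every $(x,\omega)$;
\item[(ii)] $\mes\{x:(x,\omega,E)\in\cR\}\le\ell^C\rho$ for every $(\omega,E)$;
\item[(iii)] $(x,\omega,E)\in\cR$ whenever $(\omega,E)$ is admissible and $[1,\ell]$ is resonant for $(x,\omega,E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the terms with $|k|\le\ell^2$ in the Fourier series of $V$, and replace each sine and cosine by its Taylor polynomial of degree $\ell^4$. The result is a real polynomial $\tilde V$ with $|V-\tilde V|\le\exp(-c(V)\ell^2)$ on $[0,\ell+1]^d$. Let $P(x,\omega,E)$ be the determinant $f_\ell$ formed with $\tilde V$ in place of $V$. It is a polynomial of degree at most $\ell^5$. Changing the factors of $M_\ell$ one at a time, we get
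\[
 |P-f_\ell|\le\ell(2K)^\ell\exp(-c(V)\ell^2)\le1\qquad\text{on }[0,1]^{2d}\times[-K,K].
\]
Put
\[
 \mu(\omega,E)=e^{-3\kappa\ell}\max_{y\in[0,1]^d}|P(y,\omega,E)|.
\]
Let $\cR$ consist of the $(x,\omega,E)\in[0,1)^{2d}\times[-K,K]$ such that $|P(x,\omega,E)|\le\mu(\omega,E)$ and
\begin{equation}\label{eq:thin}
 \max_{y\in Q}|P(y,\omega,E)|\ge\mu(\omega,E)+1\quad\text{for every cube $Q\subset[0,1]^d$ of radius $\rho$}.
\end{equation}
By (S2) its complexity is at most $\ell^C$. All the conditions are closed in $E$, which gives (i). By \eqref{eq:thin} the set in (ii) contains no cube of radius $\rho$, so (ii) follows from Lemma~\ref{lem:cube}.

Let $(\omega,E)$ be admissible. A cube $Q\subset[0,1]^d$ of radius $\rho$ has measure greater than $\exp(-\ell^\sigma)$, so \eqref{eq:lower} gives $\max_Q|P|\ge e^{(L-\kappa)\ell}-1$. Together with \eqref{eq:upper} this yields
\[
 e^{(L-4\kappa)\ell}-1\le\mu(\omega,E)\le e^{(L-2\kappa)\ell}+1.
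\]
Since $L>100\kappa$ and $\ell\ge\ell_0$, condition \eqref{eq:thin} follows. If in addition $[1,\ell]$ is resonant, then $|P(x,\omega,E)|\le e^{(L-5\kappa)\ell}+1\le\mu(\omega,E)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c=\sigma/2$ and $N_*=\lfloor\exp(\ell^c)\rfloor$. Apply Proposition~\ref{prop:elim} to the set $\cR$ of Lemma~\ref{lem:model}, with $N_*$ in place of $N$ and with $r=(\ell^C\rho)^{1/(2d)}$. For $\ell\ge\ell_0$ we have $N_*^{d+2}r\le\exp(-2\ell^c)$. Hence $\mes\Omega\le\ell^{C_0}/T$ and $\mes\cB_\omega<\exp(-\ell^c)$.

Let $\omega\in\T^d(a,b)\setminus\Omega$, $x\notin\cB_\omega$ and $T\le N\le N_*$. Let $E=E_j^{(N)}(x,\omega)$ satisfy $L(\omega,E)>\gamma$, so that $(\omega,E)$ is admissible. If $[m+1,m+\ell]\subset[1,N]$ is resonant, then $(\{x+m\omega\},\omega,E)\in\cR$ by Lemma~\ref{lem:model}(iii). Any two such $m$ therefore differ by less than $T$, and Proposition~\ref{prop:loc} gives the conclusion.
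\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
Apply Theorem~\ref{thm:main} with
\[
 \ell=\lceil\exp((\log N)^{2\varepsilon})\rceil,\qquad T=\lceil\exp((\log N)^{3\varepsilon})\rceil.
\]
For $N\ge N_0$ we have $\ell_0\le\ell\le T\le N\le\exp(\ell^c)$, as well as
\[
 \ell^{C_0}/T<\exp(-(\log N)^\varepsilon),\qquad
 \ell^c>\exp((\log N)^\varepsilon),\qquad
 4T<\exp((\log N)^{5\varepsilon}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polylog}]
Apply Theorem~\ref{thm:main} for every large $\ell$, with $T=\ell^{C_0+2}$. The bounds $\ell^{-2}$ and $\exp(-\ell^c)$ are summable. By the Borel--Cantelli lemma, a.e.\ $\omega\in\T^d(a,b)$ is exceptional for only finitely many $\ell$, and for each such $\omega$ the same is true of a.e.\ $x$. Given a large $N$, take $\ell=\lceil(\log N)^{1/c}\rceil$.
\end{proof}

\begin{thebibliography}{FSW90}

\bibitem[BPR06]{BPR06} S.~Basu, R.~Pollack, and M.-F.~Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, Berlin, 2006.

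\bibitem[BN19]{BN19} G.~Binyamini and D.~Novikov, \emph{Complex cellular structures}, Ann. of Math. \textbf{190} (2019), 145--248.

\bibitem[Bou05]{Bou05} J.~Bourgain, \emph{Green's function estimates for lattice Schr\"odinger operators and applications}, Ann. of Math. Stud. 158, Princeton University Press, 2005.

\bibitem[Bou07]{Bou07} J.~Bourgain, \emph{Anderson localization for quasi-periodic lattice Schr\"odinger operators on $\Z^d$, $d$ arbitrary}, Geom. Funct. Anal. \textbf{17} (2007), 682--706.

\bibitem[BG00]{BG00} J.~Bourgain and M.~Goldstein, \emph{On nonperturbative localization with quasi-periodic potential}, Ann. of Math. \textbf{152} (2000), 835--879.

\bibitem[CSZ26]{CSZ26} H.~Cao, Y.~Shi, and Z.~Zhang, \emph{Anderson localization and H\"older continuity of the integrated density of states for analytic quasiperiodic Schr\"odinger operators}, arXiv:2603.07180.

\bibitem[CS89]{CS89} V.~A. Chulaevsky and Ya.~G. Sinai, \emph{Anderson localization for the 1-D discrete Schr\"odinger operator with two-frequency potential}, Comm. Math. Phys. \textbf{125} (1989), 91--112.

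\bibitem[vdD98]{vdD98} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[FSW90]{FSW90} J.~Fr\"ohlich, T.~Spencer, and P.~Wittwer, \emph{Localization for a class of one dimensional quasi-periodic Schr\"odinger operators}, Comm. Math. Phys. \textbf{132} (1990), 5--25.

\bibitem[GS01]{GS01} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001), 155--203.

\bibitem[GS08]{GS08} M.~Goldstein and W.~Schlag, \emph{Fine properties of the integrated density of states and a quantitative separation property of the Dirichlet eigenvalues}, Geom. Funct. Anal. \textbf{18} (2008), 755--869.

\bibitem[GS11]{GS11} M.~Goldstein and W.~Schlag, \emph{On resonances and the formation of gaps in the spectrum of quasi-periodic Schr\"odinger equations}, Ann. of Math. \textbf{173} (2011), 337--475.

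\bibitem[GSV16]{GSV16} M.~Goldstein, W.~Schlag, and M.~Voda, \emph{On localization and the spectrum of multi-frequency quasi-periodic operators}, arXiv:1610.00380.

\bibitem[GSV19]{GSV19} M.~Goldstein, W.~Schlag, and M.~Voda, \emph{On the spectrum of multi-frequency quasiperiodic Schr\"odinger operators with large coupling}, Invent. Math. \textbf{217} (2019), 603--701.

\bibitem[HSY26]{HSY26} R.~Han, W.~Schlag, and F.~Yang, \emph{Cantor spectrum at a fixed Diophantine frequency}, arXiv:2611.31904.

\bibitem[Won93]{Won93} R.~Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993), 177--184.

\bibitem[Yom83]{Yom83} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\bibitem[ZP25]{ZP25} B.~Zhang and D.~Piao, \emph{Finite and full scale localization for the multi-frequency quasi-periodic CMV matrices}, arXiv:2503.08758.

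\end{thebibliography}

\end{document}
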